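\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{xspace}
\usepackage{booktabs}

\newcommand{\PA}{{\normalfont\textsc{Pattern Avoidance}}\xspace}
\newcommand{\vi}{\textsf{\textup{vi}}}
\newcommand{\nd}{\textsf{\textup{nd}}}
\newcommand{\BigO}[1]{\ensuremath{\mathcal{O}(#1)}}

\title{Short Proofs for Ordering a Graph While Avoiding a Forbidden Pattern}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for Pattern Avoidance}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{Forbidden patterns, vertex orders, forests, vertex integrity, neighborhood diversity}

\begin{document}
\maketitle

\begin{abstract}
\PA asks whether the vertices of a graph $G$ can be ordered so that no subsequence matches a given pattern $P$ of forced and forbidden edges. Depian, Fink, Firbas, Ganian, N\"ollenburg, and Sieper recently obtained three algorithms for this problem. We give short, self-contained proofs of all three results:
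\begin{itemize}
\item fixed-parameter tractability by the vertex integrity of $G$ plus $|V(P)|$,
\item fixed-parameter tractability by the neighborhood diversity of $G$ plus $|E(P)|$, and
\item polynomial-time solvability on forests for every fixed non-mixed pattern.
\end{itemize}
The largest simplification concerns forests, where one exchange argument replaces the original sequence of reductions. It also lowers the degree of the polynomial from $k^{\BigO{k}}$ to $\BigO{k}$ for $k=|V(P)|$, which is asymptotically optimal under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

Many graph classes are best described by what their members do not contain. Besides minors and induced subgraphs, one can exclude \emph{patterns}: sequences of vertices in which some pairs must be adjacent and some other pairs must not be. A graph belongs to the class defined by a pattern if at least one order of its vertices is free of that pattern. Three vertices suffice to describe forests, bipartite graphs, chordal graphs and interval graphs in this way; see Damaschke~\cite{Dam90} and Feuilloley and Habib~\cite{FH21}. All classes defined by three-vertex patterns can be recognized in polynomial time~\cite{HMR14}.

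Larger patterns arise in linear layouts. Excluding two nested edges yields the graphs of queue number at most one, which are \textsf{NP}-hard to recognize~\cite{HR92}. Excluding an edge that passes over $b$ vertices yields the graphs of bandwidth at most $b$. These can be recognized in time $n^{\BigO{b}}$ for every fixed $b$~\cite{Saxe80}. Under the Exponential Time Hypothesis (ETH), time $f(b)\cdot n^{o(b)}$ is impossible even on trees~\cite{DL14}.

Depian, Fink, Firbas, Ganian, N\"ollenburg, and Sieper~\cite{source} studied the common generalization, \PA, where both the graph $G$ and the pattern $P$ are given as input. They showed that it is $\Sigma_2^{\mathsf P}$-complete and, as their main results, identified three tractable cases. The proofs of these are long, especially the one for forests.

In this paper, we prove all three tractability results in full generality by much shorter arguments; see \Cref{tab:results}. We use no lemma of~\cite{source} as a black box. The only substantial external tools are Ramsey's theorem for pairs, Lenstra's algorithm, and the known algorithms for computing the two graph parameters.

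\begin{table}[h]
\caption{The three results. Here $n=|V(G)|$, $k=|V(P)|$, and $p$ is the vertex integrity of $G$.}
\label{tab:results}
\centering
\small
\begin{tabular}{p{3.1cm}p{4.7cm}p{4.7cm}}
\toprule
Setting & Proof in~\cite{source} & Proof given here\\
\midrule
Vertex integrity $+\,k$ (\Cref{thm:vi}) & Ramsey pruning and a block structure lemma; kernel size a tower of height $2^{\Theta(p^2)}$ & Ramsey pruning without blocks; kernel size triple exponential in $p^2$\\[3pt]
Neighborhood diversity $+\,|E(P)|$ (\Cref{thm:nd}) & Normal form for solutions, then an integer program with disjunctions & An integer program for a certificate of avoidance\\[3pt]
Forests, non-mixed patterns (\Cref{thm:forest}) & Hydra vertices, a sequence of reductions, and a sliding window; time $n^{k^{\BigO{k}}}$ & One exchange argument and a search over prefixes; time $f(k)\cdot n^{\BigO{k}}$\\
\bottomrule
\end{tabular}
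\end{table}

\subparagraph*{Related Work.}
Ramsey pruning was introduced by Depian, Fink, Ganian, and Surianarayanan~\cite{DFGS25} for stack and queue layouts. After~\cite{source} appeared, Depian, Ganian, Greilhuber, Gr\"undel, and Wietheger~\cite{SNP} proved that all of Strict NP is fixed-parameter tractable by treedepth plus formula length. This implies the tractability statement of \Cref{thm:vi} and is far more general. Its proof combines Ramsey arguments on elimination trees with well-quasi-ordering, and gives no closed-form bound. We know of no other proof of \Cref{thm:nd} or \Cref{thm:forest} than those in~\cite{source}. The origins of the individual ideas we use are given in \Cref{sec:overview}.

\subparagraph*{Organization of the Paper.}
\Cref{sec:prelim} fixes notation and \Cref{sec:overview} states the results. The three proofs, which are independent of each other, occupy \Cref{sec:vi,sec:nd,sec:forest}. We close in \Cref{sec:conclusion}.

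\section{Preliminaries}
\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. The input graph $G$ is simple and has $n$ vertices, and $N(v)$ is the neighborhood of $v$. An \emph{interval} of a linear order is a set of consecutive elements. \emph{Prefixes} and \emph{suffixes} are initial and final intervals. All of these may be empty.

\subparagraph*{Patterns.}
A \emph{pattern} $P$ has vertex set $[k]$, where $k=n_P\geq1$, and disjoint sets of \emph{forced} and \emph{forbidden} edges, $m_P$ in total. A \emph{realization} of $P$ in a vertex order $\prec$ of $G$ is a sequence $x_1\prec\dots\prec x_k$ such that $x_ix_j\in E(G)$ for all forced edges $ij$ and $x_ix_j\notin E(G)$ for all forbidden edges $ij$. The order \emph{contains} $P$ if there is a realization. Otherwise it \emph{avoids} $P$ and is called a \emph{solution}. \PA asks whether $(G,P)$ has a solution. Note that a solution restricts to a solution on every induced subgraph.

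Suppose that $P$ has exactly one forced edge $uv$, with $u<v$. Then $P$ is \emph{left-separated} if no forbidden edge $ij$ has $i<u\leq j$, and \emph{right-separated} if no forbidden edge $ij$ has $i\leq v<j$. It is \emph{mixed} if it is neither. Patterns with any other number of forced edges are not mixed.

\subparagraph*{Vertex Integrity and Neighborhood Diversity.}
The \emph{vertex integrity} $\vi(G)$ is the minimum, over $S\subseteq V(G)$, of $|S|$ plus the number of vertices in a largest component of $G-S$. An optimal $S$ can be found in time $f(\vi(G))\cdot n^{\BigO{1}}$ for a computable $f$~\cite{DDH16}.

The \emph{neighborhood types} of $G$ are the classes of the equivalence relation $N(u)\setminus\{v\}=N(v)\setminus\{u\}$, and the \emph{neighborhood diversity} $\nd(G)$ is their number. They can be computed in polynomial time, and whether two distinct vertices are adjacent depends only on their types~\cite{Lam12}.

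\subparagraph*{Tools.}
We use Ramsey's theorem~\cite{Ram30} with its standard bound: for $c,\ell\geq2$, every $c$-coloring of the pairs of a set of size $c^{c\ell}$ has a monochromatic subset of size $\ell$. We also use Lenstra's theorem~\cite{Len83}: feasibility of an integer linear program (ILP) is fixed-parameter tractable in the number of variables.

\section{Technical Overview}
\label{sec:overview}

\subsection{Vertex Integrity}

\begin{restatable}{theorem}{thmvi}
\label{thm:vi}
\PA has a fixed-parameter algorithm for the parameter $\vi(G)+n_P$.
\end{restatable}

As in~\cite{DFGS25,source}, we delete components of frequent types, and justify this by finding many groups of components that a solution treats alike. Those proofs then determine how the groups interleave, in order to insert further ones. This step can be omitted. It is enough to prescribe how any two vertices compare, because transitivity and avoidance can both be tested on a few vertices at a time. Extending a homogeneous structure in this manner is Ramsey's own method~\cite{Ram30}, and it also underlies the certificates of~\cite{SNP}. To obtain an elementary bound, we treat the undeleted rare components by the pigeonhole principle, before applying Ramsey's theorem.

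\subsection{Neighborhood Diversity}

\begin{restatable}{theorem}{thmnd}
\label{thm:nd}
\PA has a fixed-parameter algorithm for the parameter $\nd(G)+m_P$.
\end{restatable}

From~\cite{source} we take the compression of $P$ to its critical vertices and the greedy search for a realization. Branching and then distributing vertices by an ILP is an established approach to layout problems~\cite{FLMRS08,Bak18}. Our observation is that a failed greedy search leaves a certificate: a few intervals, each of which misses one type. An ILP can look for these intervals directly, so solutions need not be normalized first.

\subsection{Forests}

\begin{restatable}{theorem}{thmforest}
\label{thm:forest}
On $n$-vertex forests, \PA for non-mixed patterns with $k$ vertices can be decided in time $2^{k^{\BigO{k}}}\cdot n^{\BigO{k}}$. In particular, it takes polynomial time for each fixed non-mixed pattern.
\end{restatable}

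We list $n^{\BigO{k}}$ vertex sets that include all prefixes of some solution, and then search through the list. The key is to root the forest and to measure an interval by the number of \emph{distinct parents} of its vertices. An interval with many parents supplies vertices that are non-adjacent to any few given ones. An interval with few parents has a short description. This dichotomy makes a separate treatment of high-degree vertices unnecessary.

The initial case distinction, the bound on matchings across a cut, the grouping of sibling leaves, and the idea of moving components to the front all come from~\cite{source}; we reprove what we need. Describing a prefix by its boundary goes back to Saxe~\cite{Saxe80}. Our search uses the standard device of identifying vertices with equal neighborhoods across a cut; see, e.g.,~\cite{BTV09}.

\section{A Fixed-Parameter Algorithm via Vertex Integrity}
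\label{sec:vi}

Let $H$ be a graph whose vertex set is partitioned into $X$ and $R$. Let $H_m$ be the graph on $X\cup(R\times[m])$ in which each set $X\cup(R\times\{i\})$ induces a copy of $H$ in the natural way, and no edge joins different \emph{copies} $R\times\{i\}$. For an integer $r\geq\max\{1,|R|\}$, put
\[
\ell=\max\{3,k\},\qquad c=(2r)!,\qquad K=c^{c\ell},\qquad \theta(x)=(x+r)^r K .
\]

\begin{lemma}
\label{lem:stretch}
If $H_{\theta(|X|)}$ has a solution, then $H_m$ has a solution for every $m$.
\end{lemma}
\begin{proof}
Fix a solution of $H_{\theta(|X|)}$. There are at most $(|X|+r)^r$ ways to insert $R$ into the order on $X$, so some $K$ copies are inserted in the same way. Color each pair $i<j$ of these copies by the order on $R\times\{i,j\}$, read as an order on $R\times\{1,2\}$. This uses at most $c$ colors, so there is a monochromatic set of $\ell$ copies. Keeping only these and numbering them increasingly, we obtain a solution of $H_\ell$ with the following property: the comparison of two vertices does not change when the copies containing them are renumbered by an increasing map.

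To compare two vertices of $H_m$, send the copies containing them into $[\ell]$ by an increasing map, and compare the images in $H_\ell$. By the property above, the choice of map does not matter. Any set of at most $\ell$ vertices of $H_m$ meets at most $\ell$ copies. Hence a single increasing map sends it into $H_\ell$, preserving edges, non-edges and comparisons. As $\ell\geq3$, the comparisons are transitive and thus form a linear order. As $\ell\geq k$, this order avoids $P$.
\end{proof}

\thmvi*
\begin{proof}
Compute a set $S$ witnessing $p=\vi(G)$. Two components of $G-S$ have the same \emph{type} if some isomorphism between them preserves neighborhoods in $S$; we test this by trying all bijections. There are $t\leq p\cdot2^{\binom p2}\leq2^{p^2}$ types. Set $r=p\cdot 2^{p^2}$.

Number the types so that their multiplicities satisfy $n_1\leq\dots\leq n_t$, and let $X_i$ consist of $S$ and all components of the first $i$ types. Find the least $i\in\{0,\dots,t-1\}$ with $n_{i+1}\geq\theta(|X_i|)$. Let $G'$ be induced by $X_i$ and exactly $\theta(|X_i|)$ components of each later type. If there is no such $i$, let $G'=G$.

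A solution of $G$ restricts to $G'$. For the converse, assume that $i$ exists. Let $X=X_i$, let $R$ consist of one component of each later type, and let $H=G[X\cup R]$. Then $|R|\leq r$, the graph $G'$ is isomorphic to $H_{\theta(|X|)}$, and $G$ is isomorphic to an induced subgraph of $H_{n_t}$. By \Cref{lem:stretch}, if $G'$ has a solution then so does $G$.

By the minimality of $i$, the size of $G'$ is at most the result of applying $x\mapsto x+r\,\theta(x)$ to $p$ a total of $t$ times. This is a computable function of $p$ and $k$, so we can solve $G'$ by brute force.
\end{proof}

For an explicit bound, substitute $y=x+r$ and note that $y+rKy^r\leq y^{r+1}$ for $y\geq2rK$. Since $p+r\leq 2rK$, the graph $G'$ has at most $(2rK)^{(r+1)^t}\leq 2^{k\cdot2^{2^{\BigO{p^2}}}}$ vertices.

\section{Parameterizing by Neighborhood Diversity and \texorpdfstring{$m_P$}{the Number of Pattern Edges}}
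\label{sec:nd}

Number the neighborhood types $1,\dots,d$, and let $n_a$ be the size of type $a$. Call two types, possibly equal, \emph{adjacent} if some two distinct vertices of these types are adjacent. A vertex order spells a word $w\in[d]^n$ with $n_a$ letters $a$ for each $a$, and every such word is spelled by some order.

Let $q_1<\dots<q_s$ be the \emph{critical} vertices of $P$, namely $1$, $k$, and the ends of all its edges. Thus $s\leq2m_P+2$. Put $g_i=q_{i+1}-q_i$. Let $\mathcal A$ be the set of all $\alpha\in[d]^s$ such that $\alpha_i$ and $\alpha_j$ are adjacent whenever $q_iq_j$ is forced, and non-adjacent whenever $q_iq_j$ is forbidden. We say that $\alpha$ \emph{occurs} in $w$ if there are positions $x_1,\dots,x_s\in[n]$ with $w(x_i)=\alpha_i$ for all $i$ and $x_{i+1}\geq x_i+g_i$ for all $i<s$. Non-critical vertices of $P$ only take up space, so an order contains $P$ exactly if some $\alpha\in\mathcal A$ occurs in its word.

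\begin{lemma}
\label{lem:certificate}
A tuple $\alpha$ does not occur in $w$ if and only if there are $b_1,e_1,\dots,b_s,e_s\in[n+1]$ such that
\begin{enumerate}[(a)]
\item $b_1=1$, $e_s=n+1$, and $b_{i+1}\leq e_i+g_i$ for all $i<s$; and
\item for every $i$, no position $x$ with $b_i\leq x<e_i$ carries the letter $\alpha_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that such numbers exist and $x_1,\dots,x_s$ is an occurrence. We have $x_1\geq b_1$. Whenever $x_i\geq b_i$, condition (b) gives $x_i\geq e_i$, and for $i<s$ this gives $x_{i+1}\geq e_i+g_i\geq b_{i+1}$. By induction $x_s\geq e_s=n+1$, a contradiction.

Conversely, start with $b_1=1$. Let $e_i$ be the first position from $b_i$ onwards that carries $\alpha_i$, or $n+1$ if there is none, and let $b_{i+1}=\min\{e_i+g_i,\,n+1\}$. If $e_s\leq n$, then $e_1,\dots,e_s$ is an occurrence. Otherwise (a) and (b) hold.
\end{proof}

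\thmnd*
\begin{proof}
We look for a word together with numbers $b_i^\alpha,e_i^\alpha$ as in \Cref{lem:certificate} for all $\alpha\in\mathcal A$. These are $M\leq2s\,d^s$ unknowns. Branch over the $M!$ ways to rank them from $1$ to $M$, with the intention that their values are non-decreasing in rank. They then cut the word into $M+1$ possibly empty cells.

In each branch we set up an ILP with variables $y_{j,a}\geq0$, for $j\in[M+1]$ and $a\in[d]$, which count the letters $a$ in cell $j$. The unknown of rank $j$ stands for the linear expression $1+\sum_{j'\leq j}\sum_a y_{j',a}$. The constraints are:
\begin{enumerate}
\item $\sum_j y_{j,a}=n_a$ for each type $a$;
\item condition (a) for each $\alpha\in\mathcal A$; and
\item $y_{j,\alpha_i}=0$ for all $\alpha\in\mathcal A$, $i\in[s]$ and $j$ with $\operatorname{rank}(b_i^\alpha)<j\leq\operatorname{rank}(e_i^\alpha)$.
\end{enumerate}
The cells named in the third constraint together form exactly the set of positions $x$ with $b_i^\alpha\leq x<e_i^\alpha$, so this constraint expresses (b). Given a solution of $(G,P)$, we therefore obtain a feasible point by ranking the numbers from \Cref{lem:certificate} by value and counting letters. Given a feasible point, we fill each cell with its letters in any order, and \Cref{lem:certificate} shows that no $\alpha\in\mathcal A$ occurs in the resulting word.

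The numbers of branches and of variables are bounded by computable functions of $d+m_P$, so Lenstra's theorem completes the proof.
\end{proof}

\section{An Algorithm for Non-Mixed Patterns on Forests}
\label{sec:forest}

Throughout this section, $G$ is a forest. We root each of its trees arbitrarily.

\subsection{Reducing to One Forced Edge at the First Vertex}

\begin{lemma}
\label{lem:reduce}
It suffices to prove \Cref{thm:forest} for patterns whose only forced edge is $\{1,h\}$ for some $h\in\{2,\dots,k\}$.
\end{lemma}
\begin{proof}
If $n<2k$, we use brute force, so let $n\geq2k$. Any $2k$ vertices of a forest include $k$ independent ones. Hence there is no solution if $P$ has no forced edge.

If $P$ has at least two forced edges, fix two of them. One of the following orders is then a solution, depending on their relative position.
\begin{itemize}
\item In breadth-first order, taken tree by tree, no two disjoint edges are nested and no two edges share their right end. In its reverse, no two edges share their left end.
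\item In depth-first preorder, taken tree by tree, no two edges cross.
\item If one class of a proper $2$-coloring precedes the other, then no edge starts at or after the right end of another edge.
\end{itemize}

It remains to treat a single forced edge $uv$ with $u<v$. Reversing $P$ if necessary, we may assume that $P$ is left-separated. Let $P_1$ and $P_2$ be its restrictions to $\{1,\dots,u-1\}$ and $\{u,\dots,k\}$. If $u=1$ we are done, so let $u>1$. As $P_1$ has no forced edge, every order has a shortest prefix $\sigma$ containing $P_1$, and $|\sigma|\leq2k$. As no edge of $P$ joins $P_1$ to $P_2$, the order contains $P$ exactly if the part after $\sigma$ contains $P_2$. We thus enumerate all sequences $\sigma$ of at most $2k$ distinct vertices that contain $P_1$ while their proper prefixes do not. We accept if one of the $n^{\BigO{k}}$ instances $(G-\sigma,P_2)$ has a solution.
\end{proof}

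From now on, $P$ has the form given in \Cref{lem:reduce}. Consequently, $k$ vertices $x_1\prec\dots\prec x_k$ realize $P$ whenever $x_1x_h$ is the only edge among them.

\subsection{A Short List of Prefixes}

Let $\pi(v)$ be the parent of $v$, with $\pi(v)=v$ for roots. The \emph{weight} of a vertex set $I$ is $|\pi(I)|$. Sets of large weight let us pad partial realizations.

\begin{lemma}
\label{lem:pad}
Let $I$ have weight at least $3k$, and let $Z\subseteq V(G)$ and $s\geq0$ satisfy $|Z|+s\leq k$. Then $I\setminus Z$ contains $s$ pairwise non-adjacent vertices that have no neighbor in $Z$.
\end{lemma}
\begin{proof}
Take $3k$ vertices of $I$ with distinct values of $\pi$. The closed neighborhood of a vertex $z$ contains at most three of them: $z$, its parent, and one child. Choose the $s$ vertices greedily. At each step, $Z$ and the earlier choices rule out at most $3(k-1)$ candidates.
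\end{proof}

To describe intervals of small weight, we first bound what can cross a cut.

\begin{lemma}
\label{lem:cut}
Split a solution into a prefix $A$ and a suffix $B$. Then fewer than $2k$ vertices of $A$ have a child in $B$, and fewer than $2k$ vertices of $B$ have a child in $A$.
\end{lemma}
\begin{proof}
Otherwise, choosing one such child for each parent gives a matching of $2k$ edges between $A$ and $B$. Contracting these edges leaves a forest, in which $k$ of the contracted vertices are independent. So $k$ of the edges form an induced matching.

Set aside the $k-h$ edges of this induced matching whose right ends come last. Of the other $h$ edges, let $xy$ be the one whose left end $x$ comes first. The left ends of $h-2$ of the remaining edges lie between $x$ and $y$, and the right ends of the edges set aside lie after $y$. Together with $x$ and $y$, these vertices realize $P$, a contradiction.
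\end{proof}

Partition $V(G)$ into \emph{classes}: childless vertices with the same value of $\pi$ form one class, and every other vertex forms its own class. A \emph{range} is a set of consecutive integers. We identify $V(G)$ with $[n]$ so that every class is a range. An order is \emph{sorted} if it lists the members of each class increasingly. A class with several members consists of leaves with a common parent, so permuting it is an automorphism. Hence every solution can be turned into a sorted one.

\begin{lemma}
\label{lem:ranges}
In a sorted solution, every interval $I$ of weight at most $3k$ is a union of at most $10k$ ranges.
\end{lemma}
\begin{proof}
The childless vertices of $I$ belong to at most $3k$ classes. At most $3k$ vertices of $I$ have a child in $I$, because they all lie in $\pi(I)$. By \Cref{lem:cut}, fewer than $2k$ vertices of $I$ have a child before $I$, and fewer than $2k$ have a child after $I$. So $I$ meets at most $10k$ classes. Since the order is sorted, it meets each of them in a range.
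\end{proof}

We come to the exchange argument. Given a partition of $V(G)$ into sets $L,W,Q$, define the \emph{key} of a vertex $v$ as follows. If $v$ lies in a component $C$ of $G-Q$ with $C\subseteq L$, then $\kappa(v)=\max C$. Otherwise $\kappa(v)=\infty$. Note that $\kappa(v)\geq v$, and that a finite key determines its component.

\begin{lemma}
\label{lem:exchange}
If there is a solution, then there is a sorted solution consisting of three successive intervals $L,W,Q$ such that
\begin{enumerate}[(i)]
\item $W$ and $Q$ have weight at most $3k$, and exactly $3k$ if $L\neq\emptyset$; and
\item the keys are non-decreasing along the order.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a sorted solution $\prec$. Scanning from the right, add vertices to $Q$ until its weight is $3k$, and then to $W$ until its weight is $3k$, stopping early if the vertices run out. Let $L$ be the rest. This gives (i). If $L=\emptyset$, all keys are infinite and we are done.

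Otherwise, let $\prec'$ order the vertices by key, breaking ties according to $\prec$. This only rearranges $L$, so (i) and (ii) hold. We check that $\prec'$ is sorted and avoids $P$.

\proofsubparagraph*{The new order is sorted.}
Let $x<y$ be in the same class, so that $x\prec y$. We need $\kappa(x)\leq\kappa(y)$, and may assume that $\kappa(y)$ is finite. Then $y\in L$, and hence $x\in L$. If their common parent is not in $Q$, they lie in the same component of $G-Q$ and have equal keys. If it is in $Q$, both are isolated in $G-Q$, and $\kappa(x)=x<y=\kappa(y)$.

\proofsubparagraph*{The new order avoids $P$.}
Suppose that $x_1\prec'\dots\prec'x_k$ realizes $P$. If $\kappa(x_1)=\infty$, then all $k$ keys are infinite, and the same sequence is a realization in $\prec$. So $x_1$ lies in a component $C\subseteq L$ of $G-Q$. In $\prec'$, the set $C$ is an interval and $Q$ is a suffix. The realization therefore consists of some vertices of $C$, followed by some number $s\geq0$ of vertices outside $C\cup Q$, followed by some vertices of $Q$. The middle group contains neither $x_1$ nor its neighbor $x_h$.

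By \Cref{lem:pad}, we can replace the middle group by $s$ vertices of $W$ that are adjacent neither to each other nor to the retained vertices. List them according to $\prec$. The new sequence still has the forced edge and no forbidden edge. It is increasing in $\prec$, because $C$ precedes $W$ and $W$ precedes $Q$ there, and the two orders agree within $C$ and within $Q$. This contradicts the choice of $\prec$.
\end{proof}

Call a vertex set \emph{simple} if it is a union of at most $21k$ ranges. There are $n^{\BigO{k}}$ simple sets. Let $\operatorname{reach}(X,Y)$ be the union of the components of $G-X$ that meet $Y$.

\begin{lemma}
\label{lem:suffix}
Every suffix $B$ of the solution from \Cref{lem:exchange} equals $Z\cup\operatorname{reach}(X,Y)$ for some simple sets $X,Y,Z$.
\end{lemma}
\begin{proof}
If $B=V(G)$, or if $B\subseteq W\cup Q$, then $B$ is itself simple, in the second case by \Cref{lem:ranges}. We then take $Z=B$ and $X=Y=\emptyset$. So assume that $A=V(G)\setminus B$ is a non-empty subset of $L$.

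Call an edge $xy$ \emph{crossing} if $x\in A$ and $y\in B\setminus Q$. The interval from $x$ to $y$ has weight less than $3k$. Indeed, otherwise two applications of \Cref{lem:pad} would extend $x,y$ to a realization, with $h-2$ vertices from this interval and $k-h$ vertices from $Q$.

Let $J_A$ be the shortest suffix of $A$ containing the left ends of all crossing edges, and let $J_B$ be the shortest prefix of $B$ containing their right ends. Each of the two is empty or lies within the interval of a single crossing edge, and so has weight less than $3k$. Let $a$ be the last vertex of $A$, and put
\[
Z=Q,\qquad X=Q\cup J_A,\qquad Y=W\cup J_B\cup\{v\in[n] : v>\kappa(a)\}.
\]
These sets are simple by \Cref{lem:ranges}. Moreover $Y\subseteq B$, since $v>\kappa(a)$ implies $\kappa(v)>\kappa(a)$, which places $v$ after $a$.

No edge of $G-X$ joins $A$ to $B$. Hence $B\setminus Q$ is a union of components of $G-X$, and $\operatorname{reach}(X,Y)\subseteq B\setminus Q$. It remains to show that every component $D\subseteq B$ of $G-X$ meets $Y$. If $D$ has a neighbor in $J_A$, then it meets $J_B$. Otherwise $D$ is a component of $G-Q$, so it either meets $W$ or lies in $L$. In the latter case its key is $\max D$. This key is at least $\kappa(a)$ because $D$ comes after $a$, and it differs from $\kappa(a)$ because $a\notin D$. Thus $\max D\in Y$.
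\end{proof}

\subsection{A Dynamic Program over the List}

The \emph{diversity} of a vertex set $A$ is the number of distinct sets $N(x)\setminus A$ with $x\in A$. The next lemma holds for all graphs and all patterns.

\begin{lemma}
\label{lem:dp}
Let $d\geq1$, and let $\mathcal F$ be a given family of vertex sets of diversity at most $d$. In time $2^{\BigO{(d+1)^k}}\cdot(|\mathcal F|+n)^{\BigO{1}}$, one can decide whether there is a solution all of whose prefixes lie in $\mathcal F$.
\end{lemma}
\begin{proof}
Consider an order of a set $A\in\mathcal F$. For each $i\in\{0,\dots,k\}$ and each realization $x_1,\dots,x_i$ of the restriction of $P$ to $[i]$, record the tuple $(N(x_1)\setminus A,\dots,N(x_i)\setminus A)$. The set of recorded tuples is the \emph{signature} of the order. The order avoids $P$ exactly if its signature has no tuple of length $k$. For a given $A$, there are at most $(d+1)^k$ possible tuples, and so at most $2^{(d+1)^k}$ signatures.

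When a vertex $z$ is appended, the new signature can be computed from $A$, $z$, and the old signature, in two steps. First, for each old tuple $(D_1,\dots,D_i)$ with $i<k$, add the tuple $(D_1,\dots,D_i,N(z)\setminus A)$, provided that for all $j\leq i$ we have $z\in D_j$ if $\{j,i+1\}$ is forced and $z\notin D_j$ if it is forbidden. Second, delete $z$ from all entries of all tuples.

Starting from the empty order, compute all pairs of a set and a signature that can be reached by appending vertices without leaving $\mathcal F$. Accept if $V(G)$ is reached with a signature that has no tuple of length $k$.
\end{proof}

\thmforest*
\begin{proof}
Apply \Cref{lem:reduce}. Enumerate the complements of all sets $Z\cup\operatorname{reach}(X,Y)$ with $X,Y,Z$ simple, and let $\mathcal F$ consist of those that have diversity at most $4k$. This takes time $n^{\BigO{k}}$. Run the algorithm of \Cref{lem:dp} with $d=4k$. If it accepts, there is a solution.

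Conversely, suppose that there is a solution, and let $A$ be a prefix of the one given by \Cref{lem:exchange}. By \Cref{lem:suffix}, we have enumerated $A$. By \Cref{lem:cut}, fewer than $2k$ vertices of $A$ have a child outside $A$. For every other $x\in A$, the set $N(x)\setminus A$ is empty or equals $\{\pi(x)\}$, and \Cref{lem:cut} leaves fewer than $2k$ possibilities for such a parent outside $A$. So $A$ has diversity at most $4k$. All prefixes therefore lie in $\mathcal F$, and the algorithm accepts.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

The exponent in \Cref{thm:forest} cannot be improved to $o(k)$ unless ETH fails. Indeed, bandwidth at most $k-2$ is defined by the non-mixed pattern whose only edge is the forced edge $\{1,k\}$, so the lower bound of Dregi and Lokshtanov for trees~\cite{DL14} applies. Our arguments leave two questions open.

\begin{enumerate}
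\item Is \PA polynomial-time solvable on forests for every fixed mixed pattern, as asked in~\cite{source}? \Cref{lem:dp} applies to these patterns as well, so a polynomial list of prefixes of bounded diversity would suffice. However, the proof of \Cref{lem:exchange} needs the forced edge to start at the first vertex of the pattern.
\item How large can a minimal graph without a solution be, in terms of $\vi(G)$ and $n_P$? \Cref{sec:vi} gives a bound that is single exponential in $n_P$ and triple exponential in $\vi(G)^2$, and we do not know whether it is close to the truth.
\end{enumerate}

\end{document}
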